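\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\la{\lambda}\def\ot{\otimes}
\def\bc{\mathbf c}\def\br{\mathbf r}\def\bu{\mathbf u}\def\bw{\mathbf w}
\def\bmu{\boldsymbol\mu}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\bR{\bar R}\def\bPsi{\bar\Psi}\def\wt{\operatorname{wt}}

\title[Theta function solutions of the qKZB equation]{Theta function solutions of the
qKZB equation for face models of arbitrary rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the level-$\ell$ quantum Knizhnik--Zamolodchikov--Bernard system for the elliptic
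$\mathfrak{sl}_N$ face model fused to the $\ell$-th symmetric power. For all $N\ge2$ and
$\ell\ge1$ we construct a $\binom{N+\ell-1}{\ell}$-dimensional space of solutions which are
theta functions of all dynamical and spectral parameters. For generic crossing parameter
there are no other solutions of the same degree. On the combinatorial line, the solutions
labelled by affine characters are eigenvectors of the periodic transfer matrix. For $N=2$,
$\ell=1$ we recover the two solutions of Finch, Weston and Zinn-Justin.
\end{abstract}

\maketitle

\section{Introduction}

Conformal blocks of the Wess--Zumino--Witten model obey the Knizhnik--Zamolodchikov (KZ)
equations on the sphere \cite{KZ}, and Bernard's extension of them (KZB) on the torus
\cite{Be}. Both have difference analogues. The qKZ equations \cite{FR} are built from
trigonometric $R$-matrices, and the qKZB equations \cite{Fe} from elliptic dynamical ones.
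We work with the stronger qKZB \emph{system}, which consists of an exchange relation and a
cyclicity relation.

Solutions of the qKZB equations are in general complicated meromorphic functions. For
$\mathfrak{sl}_2$ they are given by hypergeometric integrals \cite{FTV,FV}. In higher rank,
series solutions are provided by traces of intertwiners over Verma modules \cite{ESV,Sun}.

Much simpler solutions of the qKZ system came to prominence through the observations of
Razumov and Stroganov \cite{RS} on the XXZ chain. These solutions are polynomials, and at a
suitable root of unity they become eigenvectors of a transfer matrix. They are known for
$\mathfrak{sl}_N$ at level one \cite{DZ,KT}, and for $\mathfrak{sl}_2$ at level $\ell$ with
spin $\ell/2$ \cite{FZ}.

An elliptic counterpart was found by Finch, Weston and Zinn-Justin \cite{FWZ}. For
$\mathfrak{sl}_2$ at level one they gave two solutions which are theta functions of every
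variable, and showed that they are eigenvectors of the SOS transfer matrix at $\eta=2\pi/3$.
We know of no other case in which such solutions have been obtained.

Here we treat every rank and every level, and also prove completeness. In place of contour
integrals, we stack $\ell$ level-one solutions and fuse their legs. Cyclicity at level
$\ell$ then follows from a single level-one identity, Lemma~\ref{lem:key}, which moves a
line from one side of a solution to the other.

The paper is organised as follows. In Section~\ref{sec:sol} we define the model and its
qKZB system, and construct the solutions (Theorem~\ref{thm:main}). In
Section~\ref{sec:anal} we show that they are theta functions, that they are parametrised by
the symmetric theta functions of level $\ell$, and that for generic $\eta$ they exhaust the
solutions of their degree (Theorem~\ref{thm:complete}). In Section~\ref{sec:combi} we take
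$(N+\ell)\eta\in\pi\Z$ and diagonalise the transfer matrix on the space of these solutions
(Theorem~\ref{thm:eig} and Corollary~\ref{cor:eig}). Section~\ref{sec:disc} relates the
results and methods to earlier work, and Appendix~\ref{app:ex} contains a level-two example.

\section{The Solution of the Difference Equations}\label{sec:sol}

Fix $N\ge2$ and $\ell,n\ge1$, and put
\[
L=Nn,\qquad m=n\ell,\qquad s=(N+\ell)\eta,\qquad [x]=\vartheta_1(x|\tau),\qquad
\Lambda=\pi\Z+\pi\tau\Z .
\]
We assume that $r\eta\notin\Lambda$ for $1\le r\le\ell+1$, and call $\eta$ \emph{generic} if
this holds for all $r\ge1$. Identities between meromorphic functions need only be proved
for generic $\eta$.

\subsection{The face weights}
A height is a vector $\la\in\C^N$, and $\la_{cd}=\la_c-\la_d$. A word $\bc=c_1\cdots c_M$ in
the colours $1,\dots,N$ describes the path from $\la$ with steps $\eta e_{c_j}$. Its
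\emph{weight} is $\wt\bc=\sum_je_{c_j}$, and it is \emph{closed} if all colours occur equally
often. The \emph{content} of the $j$-th step is
\[
y_j=\la_{c_j}+\eta\,\#\{i<j:c_i=c_j\}.
\]
A \emph{path function} is a family $F_\bc(\la)$ of meromorphic functions. We put
$(F\ot G)_{\bc\bc'}(\la)=F_\bc(\la)G_{\bc'}(\la+\eta\wt\bc)$, and also write $e_b$ for the
indicator function of the one-letter word $b$.

With $c=c_j$, $d=c_{j+1}$ and $\delta=y_j-y_{j+1}$, define
\begin{equation}\label{eq:R}
(\bR_j(t)F)_{\dots cd\dots}=
\frac{[\eta][\delta-t]\,F_{\dots cd\dots}+[t][\delta+\eta]\,F_{\dots dc\dots}}
{[\eta+t][\delta]} .
\end{equation}
If $c=d$ then $\delta=-\eta$ and the right-hand side is $F_{\dots cc\dots}$. The matrix
$R_j(t)=\frac{[\eta+t]}{[\eta-t]}\bR_j(t)$ consists of the face weights of Jimbo, Miwa and
Okado \cite{JMO}. For $N=2$ and $\la_{12}=a\eta+\zeta$ it is the $R$-matrix of \cite{FWZ}.
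We have $\bR_j(0)=1$ and, by \cite{JMO},
\[
\bR_j(t)\bR_j(-t)=1,\qquad
\bR_j(t)\bR_{j+1}(t+t')\bR_j(t')=\bR_{j+1}(t')\bR_j(t+t')\bR_{j+1}(t).
\]
Formula \eqref{eq:R} also acts on functions of independent variables $y_j$, the second term
interchanging $y_j$ and $y_{j+1}$. This operator \cite{SU} obeys the same relations.

We regard position $j$ as a \emph{strand} carrying a parameter $z_j$. To \emph{cross} two
adjacent strands is to apply $\bR_j(z_j-z_{j+1})$ and interchange their parameters. A
product of crossings, none of them at a pole, is called a \emph{transport}. By the relations
above it depends only on the resulting permutation of the strands. We call the second term
of \eqref{eq:R}, in which the letters travel with the strands, a \emph{straight} crossing. A
path function depending on the parameters is \emph{invariant} if transport carries its value
at one arrangement of the parameters to its value at the other.

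Let $Q$ be a quadratic polynomial in variables $\xi$, with leading part $Q_2$. We say that
$f$ has \emph{degree} $Q$ if, for integer vectors $\gamma$,
\[
f(\xi+\pi\gamma)=(-1)^{Q_2(\gamma)}f(\xi),\qquad
f(\xi+\pi\tau\gamma)=(-1)^{Q_2(\gamma)}
e^{-i(Q(\xi+\pi\tau\gamma)-Q(\xi))/\pi\tau}f(\xi).
\]
Sometimes we allow only \emph{balanced} translations, those with $\sum\gamma_i=0$. The
function $[x]$ has degree $x^2$, and degrees add under multiplication. A nonzero entire
function of $v$ of degree $kv^2+2\beta v$ is said to have \emph{order} $k$. Modulo $\Lambda$
it has $k$ zeros, with sum $-\beta$.

A path function is \emph{homogeneous} if $F_\bc$ has degree $E_\bc+q$, where $q$ does not
depend on $\bc$ and
\[
E_\bc=2\sum_j\big(z_jy_j-j\eta(z_j+y_j)\big).
\]
The two coefficients in \eqref{eq:R} have degrees $-2t(\delta+\eta)$ and $2\eta(\delta-t)$,
and these are exactly the corresponding changes in $E$. Hence transport preserves
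homogeneity, with the same $q$.

\subsection{The qKZB System}
A \emph{string} is a sequence of parameters $(z,z+\eta,z+2\eta,\dots)$. By \eqref{eq:R}, the
image of $\bR_j(\eta)$ is symmetric in the letters $j,j+1$. A function has this symmetry
exactly when it is killed by the residue of $\bR_j$ at $-\eta$. By the Yang--Baxter equation,
symmetry in the letters of a string is therefore preserved when other strands cross it.

A \emph{site} with parameter $u$ is a string $(u-(\ell-1)\eta,\dots,u)$ in whose letters the
path function is symmetric. Its state is thus a weight $\mu\in\Z_{\ge0}^N$ with
$\sum_c\mu_c=\ell$. Let $\bR^{(\ell)}_i(u_i-u_{i+1})$ be the transport which interchanges two
adjacent sites. This is the usual fusion of face weights \cite{JKMO}.

\begin{lem}\label{lem:fus}
(a) Let $F$ be symmetric on a string of length $k$ with lowest parameter $z+\sigma$, followed
by a strand with parameter $z$. The transport of that strand to the left is
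$\cL(\sigma)/[\sigma+k\eta]$, where
\begin{equation}\label{eq:L}
\cL(\sigma)F=\sum_{j=0}^k\frac{[\eta][y_0-y_j-\sigma]}{[y_0-y_j-\eta]}
\prod_{i\ne j}\frac{[y_j-y_i+\eta]}{[y_j-y_i]}\,F^{(j)} .
\end{equation}
Here $y_0,\dots,y_k$ are the output contents and $F^{(j)}$ is the value of $F$ with $y_j$ in
the last place. The inverse transport has only a simple pole, at $\sigma\in\eta+\Lambda$.

(b) $\bR^{(\ell)}_i(0)=1$.
\end{lem}
\begin{proof}
We work with independent $y$'s. (a) The output is symmetric in $y_1,\dots,y_k$, so it
suffices to find the coefficients of $F^{(0)}$ and $F^{(1)}$. Each comes from a single term:
all crossings are straight for $F^{(0)}$, and all but the last for $F^{(1)}$. This gives
\eqref{eq:L}. The statement on the inverse follows because \eqref{eq:R} is unchanged when the
order of the strands is reversed and all $y_j,z_j$ are negated.

(b) The operator is a product of $\ell$ factors of type (a), regular at $t=0$, and the first
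to act is a multiple of $\cL(0)$. In $\cL(0)$ the term $j=0$ vanishes, so the first output
content belongs to the first input site. By symmetry of the output, so do all contents of
the first output site. Thus $\bR_i^{(\ell)}(0)$ is multiplication by a function of the $y$'s.
Its square is $1$ by unitarity, and it equals $1$ on a word of one colour.
\end{proof}

On path functions, a term of \eqref{eq:L} is present only if $y_j$ is the last content of its
colour. We normalise the fused weights by
\begin{equation}\label{eq:Rl}
R^{(\ell)}_i(t)=\prod_{r=1}^\ell\frac{[r\eta+t]}{[r\eta-t]}\;\bR_i^{(\ell)}(t)
=\frac{\cL(t-(\ell-1)\eta)}{[\ell\eta-t]}\cdots\frac{\cL(t)}{[\eta-t]} .
\end{equation}

\begin{dfn}[Level-$\ell$ qKZB System]
Let $\Psi_{\bmu}(\la;\bu)$ be a path function on $L$ sites, supported on closed paths
$\bmu=(\mu_1,\dots,\mu_L)$. The qKZB system is
\begin{align}
R^{(\ell)}_i(u_i-u_{i+1})\Psi(\dots,u_i,u_{i+1},\dots)&=\Psi(\dots,u_{i+1},u_i,\dots),
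\label{qkz1}\\
\Psi_{\mu_1\dots\mu_L}(\la;u_1,\dots,u_L)&=
\kappa\,\Psi_{\mu_2\dots\mu_L\mu_1}(\la+\eta\mu_1;u_2,\dots,u_L,u_1-s).\label{qkz2}
\end{align}
\end{dfn}

For $N=2$, $\ell=1$ this is the system solved in \cite{FWZ}. Put
\[
\Delta(\la)=\prod_{c<d}[\la_{cd}],\qquad
\Phi(\bu)=\prod_{i<j}\prod_{r=1}^\ell[r\eta-u_i+u_j],\qquad \Psi=\Delta\,\Phi\,\bPsi ,
\]
and write $\Phi_1$ for $\Phi$ at $\ell=1$. Then \eqref{qkz1} says that $\bPsi$ is invariant
under transport of sites. We shall use the following fact.
\begin{itemize}
\item[(D)] If $\eta$ is generic, $g$ is entire and $g/\Phi$ is symmetric, then $g/\Phi$ is
entire.
\end{itemize}
Indeed, the poles of $g/\Phi$ form a symmetric subset of the zeros of $\Phi$, while no
hyperplane on which $\Phi$ vanishes retains this property when its two variables are
interchanged.

Let $\Theta_\ell$ be the space of entire symmetric functions of $x\in\C^N$ which are invariant
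under simultaneous translation of the $x_c$ and have degree $\ell\sum x_c^2$ for balanced
translations. The space $\Theta_1$ contains
\[
\chi_w(x)=\prod_c[x_c-\bar x+w],\qquad \bar x=\tfrac1N\textstyle\sum_cx_c .
\]
The products $\chi_{w_1}\cdots\chi_{w_\ell}$ span $\Theta_\ell$, and
$\dim\Theta_\ell=\binom{N+\ell-1}{\ell}$. This is the type $A$ case of \cite{Lo}: unordered
$N$-tuples on $\C/\Lambda$ with sum zero form a projective space $\mathbb P^{N-1}$, the
$\chi_w$ span its linear forms, and $\Theta_\ell$ consists of its forms of degree $\ell$.

Given an order $\prec$ on the colours, the \emph{block word} of a given weight lists its
letters in increasing order. We use the natural order unless another is specified. In a
closed block word, the $k$-th colour $c$ fills a set $I_c$ of $n$ consecutive sites, and we
put
\[
x_c=\la_c+\sum_{i\in I_c}u_i+(k-1)n\eta .
\]
We aim to construct, for each $\chi\in\Theta_\ell$, a solution whose block components are
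\begin{equation}\label{eq:block}
\Psi_\prec=\Delta(\la)\prod_{c\prec d}\prod_{r=1}^{m}[\la_{cd}+r\eta]\;
\prod_c\Phi(\bu_{I_c})\;\chi(x).
\end{equation}

\subsection{The Solution of the level-1 qKZB System}
In this subsection $\ell=1$.

\begin{lem}\label{lem:ind}
(a) An invariant path function of given weight is determined by one block component. This
component is symmetric in the parameters of each block, and is otherwise arbitrary.

(b) Let $F$ be invariant in $n+1$ strands $z_0,\dots,z_n$, let $A_j$ be $F_{cd^n}$ with $z_j$
in the first place, and let $\delta=\la_{cd}$. Then
\begin{equation}\label{eq:pass}
F_{d^nc}=\frac{[\eta]}{[\delta+\eta]}\sum_{j=0}^n
\frac{[\delta-(n-1)\eta+z_n-z_j]}{[\eta+z_n-z_j]}
\prod_{i\ne j}\frac{[\eta+z_i-z_j]}{[z_i-z_j]}\,A_j .
\end{equation}
\end{lem}
\begin{proof}
(a) For $c\ne d$ and $t=z-z'$, invariance reads
\begin{equation}\label{eq:dd}
F_{\dots dc\dots}(z,z')=\frac{[\delta][\eta+t]F_{\dots cd\dots}(z',z)
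-[\eta][\delta-t]F_{\dots cd\dots}(z,z')}{[t][\delta+\eta]},
\end{equation}
where $\delta$ is the value of $\la_{cd}$ before the two letters. This gives uniqueness. For
existence take a \emph{seed}: a function supported on the reversed block word and symmetric
in each block. The symmetric group acts by transport and relabelling, and permutations within
the blocks fix the seed. The sum over cosets is therefore invariant. Only the longest coset
contributes to the block word, through straight crossings, so the seed can be chosen to give
any prescribed block component.

(b) Iterating \eqref{eq:dd} gives a linear combination of the $A_j$, whose coefficients are
unique by (a). The result is symmetric in $z_0,\dots,z_{n-1}$, so it suffices to compute the
coefficients of $A_n$ and $A_{n-1}$. Each comes from a single term, and agrees with
\eqref{eq:pass}.
\end{proof}

We record for later use that the straight crossings taking $d^nc^n$ to $c^nd^n$, starting at
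a height with $\la_{cd}=\delta$, contribute the height-dependent factor
\begin{equation}\label{eq:square}
\prod_{r=1}^n\frac{[\delta+r\eta]}{[\delta+(r-n)\eta]} .
\end{equation}

\begin{dfn}
Let $\psi=\Delta\Phi_1\phi$ be the solution of \eqref{qkz1} whose component on
$1^n2^n\cdots N^n$ is \eqref{eq:block} with $\chi=\chi_w$.
\end{dfn}

It is invariant under simultaneous translation of the $\la_c$, and of the $u_i$. Since
$\bar x$ depends only on $\sum\la_c+\sum u_i$, we may take $w'=w-\bar x$ as an independent
variable in place of $w$. In this subsection degrees are computed at fixed $w'$.

Call a closed word \emph{nested} if every colour, with at most one exception, forms a run of
$n$ consecutive letters. For such a word put
\[
\tilde u_i=u_i+\frac\eta n\,\#\{j<i:c_j\ne c_i\},\qquad
x_c=\la_c+\sum_{i:\,c_i=c}\tilde u_i .
\]
On block words this agrees with the earlier definition of $x$.

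\begin{lem}\label{lem:nest}
For a nested word with $\operatorname{inv}\bc$ inversions,
\begin{equation}\label{eq:nest}
\psi_\bc=(-1)^{\operatorname{inv}\bc}\prod_{c<d}\prod_r[\la_{cd}+r\eta]
\prod_{i<j,\ c_i=c_j}[\eta-\tilde u_i+\tilde u_j]\;\chi_w(x),
\end{equation}
where $\la_{cd}+r\eta$ runs over the $n+1$ values taken by $\la_{cd}$ along the path. In
particular \eqref{eq:block} holds for every order.
\end{lem}
\begin{proof}
Every nested word is reached from $1^n\cdots N^n$ by moves $cd^n\to d^nc$, made while all
colours other than $c$ form runs. Suppose that \eqref{eq:nest} holds before such a move. Let
$z_0,\dots,z_n$ be the parameters involved, $Z$ their sum, and $\delta$ the value of
$\la_{cd}$ before the moving letter. Then
\[
\psi_{\dots cd^n\dots}=g(z_0)\prod_{1\le i<j\le n}[\eta-z_i+z_j],
\]
where $g$ depends on $z_1,\dots,z_n$ only through $Z$. At fixed $Z$, the function $g(v)$ is
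proportional to a product of $n+1$ factors $[v-a]$. Of these, $n-1$ come from the other
letters $c$, one from $x_c$ and one from $x_d$. The numbers $a$ add up to $Z-\delta+n\eta$.
Therefore
\[
\frac{[\delta-(n-1)\eta+z_n-v]\,g(v)}{[\eta+z_n-v]\prod_{i=0}^n[z_i-v]}
\]
is elliptic in $v$. Its residues at the $z_j$ are the terms of \eqref{eq:pass} with
$A_j=g(z_j)/\prod_{i\ne j}[\eta-z_j+z_i]$, and its only other pole is at $z_n+\eta$. The
residue theorem gives
\[
\psi_{\dots d^nc\dots}=(-1)^n\frac{[\delta-n\eta]}{[\delta+\eta]}\;g(z_n+\eta)
\prod_{0\le i<j<n}[\eta-z_i+z_j],
\]
which is \eqref{eq:nest} after the move.
\end{proof}

\begin{lem}\label{lem:one}
The function $\phi$ is homogeneous. The function $\psi$ is entire in $\bu$ and satisfies
\eqref{qkz2} with $\kappa=(-1)^{L-1}$.
\end{lem}
\begin{proof}
The block component of $\psi$ has degree $\sum_i\big(nu_i^2+2u_i(y_i+(i-n)\eta+w')\big)$ in
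$\bu$. So that of $\phi$ has degree $E+q$ with $q$ symmetric in $\bu$, and \eqref{eq:dd}
propagates this to all words.

When \eqref{eq:dd} is written for $\psi$, the factor $[\eta+t]$ becomes $[\eta-t]$. The
numerator vanishes at $t=0$, hence for all $t\in\Lambda$ by homogeneity. By induction $\psi$
is entire in $\bu$.

Fix the first letter $c$. Both sides of \eqref{qkz2} obey \eqref{qkz1} in $u_2,\dots,u_L$, so
it suffices to compare them on a block word beginning with $c$. The rotated word is nested,
and its last letter has $\tilde u=u_1-2\eta$. In \eqref{eq:nest}, all the $x_d$ decrease by
$\eta$, the values of the $\la_{cd}$ along the path are unchanged, and $n-1$ factors change
sign. The number of inversions changes by $(N-1)n$ modulo $2$. The total sign is
$(-1)^{L-1}$.
\end{proof}

The next identity is the key to higher level. Write $\bu'=(u_2,\dots,u_L)$ and
$\bu''=(u_1,\dots,u_{L-1})$.

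\begin{lem}\label{lem:key}
Let $z=u_1-\eta$ and let $b$ be a colour. The path functions
\begin{align*}
\phi(u_1,\bu')\ot e_b&\quad\text{on the strands }(u_1,\bu',z),\\
e_b\ot\phi(z,\bu')&\quad\text{on the strands }(u_1,z,\bu')
\end{align*}
have the same transport to the arrangement $(z,u_1,\bu')$.
\end{lem}
\begin{proof}
Let $A$ and $B$ be the two transports, multiplied by $\Phi_1(z,\bu')$. They are symmetric in
their first two letters, satisfy \eqref{qkz1} in $\bu'$, and $B$ is entire in $\bu'$. By
homogeneity they have the same degree in each $u_j$, $j\ge2$. The order is $n$ and the
multiplier depends on $w'$.

The function $A\prod_{j\ge2}[u_j-z]$ is entire. Indeed, it is obtained from
$(\psi/\Delta)\ot e_b$ by applying the numerators $[\eta+t]\bR(t)$, with $t=u_j-z$, and then
$\bR_1(\eta)$. At $u_L=z$ the first crossing is trivial, and the following ones turn $\psi$
into a multiple of $\psi(u_1,z,u_2,\dots,u_{L-1})$. This is killed by $\bR_1(\eta)$, since
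$R_1(t)\psi$ has no pole at $t=\eta$. So $A$ has no pole at $u_L\in z+\Lambda$, and by
\eqref{qkz1} it is entire in $\bu'$.

Let $D=A-B$. For each choice of the first two letters it suffices, by Lemma~\ref{lem:ind}, to
show that one block component in the remaining positions vanishes. We choose an order with
$b$ first. By (D), this component vanishes at $u_2=u_j+\eta$ for every other $u_j$ in the
block of colour $b$. If it has $n$ zeros in $u_2$ which do not depend on $w'$, then it is
zero, because its multiplier does depend on $w'$. There are three cases.

(i) \emph{Neither of the first two letters is $b$.} The block has $n+1$ letters, which gives
$n$ zeros.

(ii) \emph{Both are $b$.} Only one term contributes to the first transport. It multiplies
$\phi_\prec(\la;u_1,\bu')$ by
\[
\prod_{d\ne b}\frac{[\la_{bd}+(n+1)\eta]}{[\la_{bd}+\eta]}
\prod_{j>n}\frac{[u_j-z]}{[\eta+u_j-z]} .
\]
By \eqref{eq:block} the result is $\phi_\prec(\la+\eta e_b;z,\bu')$, as required.

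(iii) \emph{They are $b$ and $c\ne b$.} The block gives $n-1$ zeros. Set $u_2=z-\eta$ and
move this strand to the front. Together with the final crossing $\bR_1(\eta)$ in $A$ and $B$,
this reverses $(u_1,z,z-\eta)$, and the reversal may be begun with $\bR_2(\eta)$ instead. Now
$\bR_2(\eta)$ kills $e_b\ot\psi(z,z-\eta,\dots)$, as above. By unitarity it also kills the
image of $[\eta+t]\bR_2(t)$ at $t=-\eta$. Hence $\cL(\eta)D=0$ on the first three strands. By
\eqref{eq:L} this is a relation between $D_{bc,b\dots}$ and $D_{bb,c\dots}$ with nonzero
coefficients. The second component vanishes by (ii), so $u_2=z-\eta$ is an $n$-th zero.
\end{proof}

Transporting the pair $(z,u_1)$ to the right-hand end, and using the invariance of $\phi$,
gives the mirror form of the lemma. The functions
\begin{equation}\label{eq:mirror}
e_b\ot\phi(\bu'',a-\eta)\ \text{ on }(a,\bu'',a-\eta),\qquad
\phi(\bu'',a)\ot e_b\ \text{ on }(\bu'',a,a-\eta)
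\end{equation}
have the same transport to $(\bu'',a-\eta,a)$.

\subsection{The Solution of the level-$\ell$ qKZB System}
Let $\bw=(w_1,\dots,w_\ell)$, and let $\phi^k$ be $\phi$ with $w=w_k$.

\begin{dfn}\label{def:Psi}
The $k$-th \emph{layer} is $\phi^k(u_1-(k-1)\eta,\dots,u_L-(k-1)\eta)$. Concatenate the layers
$1,\dots,\ell$ in this order, and transport the strands so that they form the strings of the
sites $u_1,\dots,u_L$. The result is $\bPsi_\bw$, and $\Psi_\bw=\Delta\Phi\bPsi_\bw$.
\end{dfn}

The strands of each site pass from decreasing to increasing order, so no crossing is at a
pole. The transport may be ended with any crossing $\bR_j(\eta)$ inside a site, so $\bPsi_\bw$
is symmetric on each site.

\begin{lem}\label{lem:forms}
(a) Let $v=u_1-(\ell-1)\eta$. Then $\bPsi_\bw$ is the transport of
\[
F_{c_\ell\cdots c_1\br_1\cdots\br_\ell}=\prod_k
\phi^k_{c_k\br_k}\big(\la+\eta\wt(c_\ell\cdots c_{k+1});\,v,\,\bu'-(k-1)\eta\big).
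\]
Here the first $\ell$ strands carry $u_1,u_1-\eta,\dots,v$, and the word $\br_k$, of length
$L-1$, carries $\bu'-(k-1)\eta$.

(b) It is also the transport of
\[
F'_{\br_1\cdots\br_\ell c_\ell\cdots c_1}=\prod_k
\phi^k_{\br_kc_k}\big(\la+\eta\wt(\br_1\cdots\br_{k-1});\,\bu''-(k-1)\eta,\,u_L\big),
\]
where the last $\ell$ strands carry $u_L,u_L-\eta,\dots$.

(c) Consider $e_b\ot\bPsi_\bw(\bu'',u_L)$ with extra parameter $u_L+\eta$, and
$\bPsi_\bw(\bu'',u_L+\eta)\ot e_b$ with extra parameter $u_L-(\ell-1)\eta$. They have the same
transport to the arrangement in which the sites $\bu''$ are followed by a string of length
$\ell+1$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:key} holds for every colour and every starting height, so it can be applied
inside a longer word. Layers are closed, so moving a letter past a layer does not affect the
other factors.

(a) The first strand of layer $\ell$ directly follows layer $\ell-1$, and its parameter is
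$\eta$ less than the first argument of that layer. By Lemma~\ref{lem:key} we may put its
letter in front of layer $\ell-1$, raising the parameter of the strand by $\eta$ and lowering
the first argument of layer $\ell-1$ by $\eta$. The same move now applies to layers
$\ell-2,\dots,1$. At the end the letter is at the far left, with parameter $u_1$. It is
followed by the intact layers $1,\dots,\ell-1$, in which $u_1$ has become $u_1-\eta$. The
factor $\phi^\ell$ has kept its first argument $v$. Now repeat with these $\ell-1$ layers.

(b) Argue in the same way with \eqref{eq:mirror}, starting with the last strand of layer $1$.

(c) Apply \eqref{eq:mirror} to the layers $1,\dots,\ell$ in turn.
\end{proof}

\begin{lem}\label{lem:blk}
For every order, $\Psi_\bw$ has the block component \eqref{eq:block} with
$\chi=\chi_{w_1}\cdots\chi_{w_\ell}$.
\end{lem}
\begin{proof}
Begin the transport by moving the strands of the sites $1,\dots,n$ to the left, without
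crossing one another. They must then all carry the first colour. Those of layer $1$ have not
moved, so layer $1$ begins with its $n$ letters of that colour. Those of layer $2$ therefore
cannot acquire the colour on their way, and carry it from the start, and so on. Repeating
this for the other colours, we find that a single term contributes. In it every layer is a
block word, and all crossings of different colours are straight.

Two sites $i<j$ in different blocks contribute
\[
\prod_{k'<k}\frac{[u_j-u_i+(k-k')\eta]}{[u_j-u_i+(k-k'+1)\eta]}
=\prod_{r=1}^\ell\frac{[\eta-u_i+u_j]}{[r\eta-u_i+u_j]} .
\]
Two colours $c\prec d$ contribute \eqref{eq:square} with $\delta=\la_{cd}+(k-k')n\eta$ for
each $k'<k$, that is,
\[
\prod_{k=1}^\ell\prod_{r=1}^n\frac{[\la_{cd}+((k-1)n+r)\eta]}{[\la_{cd}+r\eta]} .
\]
Multiplying by the block components of the $\phi^k$ gives \eqref{eq:block}.
\end{proof}

We can now prove the main theorem.

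\begin{thm}\label{thm:qkz}\label{thm:main}
For all $N\ge2$ and $\ell,n\ge1$, the functions $\Psi_\bw$ solve the level-$\ell$ qKZB system
\eqref{qkz1}, \eqref{qkz2} with $\kappa=(-1)^{\ell(L-1)}$. For every $\chi\in\Theta_\ell$, some
linear combination of them has the block components \eqref{eq:block}.
\end{thm}
\begin{proof}
Interchanging the sites $i,i+1$ after the transport of Definition~\ref{def:Psi} gives the
same permutation as first interchanging the strands $i,i+1$ in each layer. The layers are
invariant, so \eqref{qkz1} holds.

By Lemma~\ref{lem:one},
\[
\phi_{c\br}(\la;v,\bu')=\frac{\Delta(\la+\eta e_c)}{\Delta(\la)}
\prod_{j\ge2}\frac{[u_j-v+N\eta]}{[u_j-v+\eta]}\;
\phi_{\br c}(\la+\eta e_c;\bu',v-(N+1)\eta).
\]
Apply this to every factor of $F$ in Lemma~\ref{lem:forms}(a). Since $v-(N+1)\eta=u_1-s$, we
obtain $F'$ at $(\la+\eta\mu_1;\bu',u_1-s)$, multiplied by
\[
\frac{\Delta(\la+\eta\mu_1)}{\Delta(\la)}\prod_{j\ge2}\prod_{r=1}^\ell
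\frac{[u_j-u_1+s-r\eta]}{[u_j-u_1+r\eta]}
=(-1)^{\ell(L-1)}\frac{\Delta(\la+\eta\mu_1)\,\Phi(\bu',u_1-s)}{\Delta(\la)\,\Phi(\bu)} .
\]
The transports of $F$ and $F'$ act separately on the letters $c_k$ and on the words $\br_k$.
They act in the same way, because the heights involved differ by multiples of $(1,\dots,1)$.
This proves \eqref{qkz2}. The last statement follows from Lemma~\ref{lem:blk}.
\end{proof}

For $N=2$, $\ell=1$, the choices $\chi=\vartheta_j(x_1-x_2|2\tau)$, $j=2,3$, give the
solutions $\Psi^{(j)}$ of \cite{FWZ}.

\section{Analytic properties of the solutions}\label{sec:anal}

\subsection{Pseudo-periodicity}
Let $Y_i$ be the sum of the contents in the $i$-th site.

\begin{prop}\label{prop:deg}
For balanced translations of $(\la,\bu)$, the component $(\Psi_\bw)_{\bmu}$ has degree
$2\sum_iY_i(u_i-i\ell\eta)+q$. Here $q$ is independent of $\bmu$ and $\bw$, and is determined
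by \eqref{eq:block}. For balanced translations of $\bu$ alone the degree is
\begin{equation}\label{eq:deg}
\ell n\sum_iu_i^2+2\sum_iu_i(Y_i+i\ell\eta).
\end{equation}
\end{prop}
\begin{proof}
Balanced translations fix $\bar x$. A concatenation of homogeneous closed layers is
homogeneous, and hence so is its transport. On the $i$-th site we have
$z_j-j\eta=u_i-i\ell\eta$, which gives the first statement. Comparison with \eqref{eq:block}
gives the second.
\end{proof}

\subsection{Holomorphicity}
Let $\eta$ be generic and let $\la^0$ be a generic point of a \emph{wall}
$\la_{cd}+r\eta=0$, $r\in\Z$. The set $Y=\bigcup_b(\la^0_b+\eta\Z)$ is discrete, and distinct
points of it are distinct modulo $\Lambda$. Call a path function \emph{regular} if, near
$\la^0$ and for all words,
\[
F_\bc(\la)=f(\la;y_1,\dots,y_M)
\]
with a single function $f$ holomorphic near $\{\la^0\}\times Y^M$. The spectral parameters are
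held fixed and generic. Call a height on a path from $\la^0$ \emph{critical} if its
coordinates $c$ and $d$ are equal.

\begin{lem}\label{lem:reg}
(a) Transport preserves regularity.

(b) If $F$ is regular and supported on one weight, then $F_\bc(\la^0)=0$ whenever the path
$\bc$ visits a critical height but does not end at one.

(c) The function $\bPsi_\bw$ is regular.
\end{lem}
\begin{proof}
(a) Apply \eqref{eq:R} to $f$. The numerator vanishes at $y_j=y_{j+1}$.

(b) Interchange $c$ and $d$ in all letters after the critical height. This changes the
weight but not the contents at $\la^0$.

(c) We first treat $\phi$. Renaming $c$ and $d$, we may assume $r\ge0$. Choose an order with
$c\prec d$. By Lemmas~\ref{lem:ind} and \ref{lem:nest}, $\phi$ is a sum of transports of seeds
on the reversed block word, in which $d^n$ precedes $c^n$. By \eqref{eq:square}, the
coefficient of a seed is $\prod_{j=0}^{n-1}[\la_{cd}-j\eta]$ times an entire function of $\la$.

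Two words with the same contents at $\la^0$ must first differ at a critical height, where one
has the letter $c$ and the other $d$. If $r>0$, the seed path has no critical height. We can
then take $f$ to be the coefficient near the contents of that path, and $0$ elsewhere. If
$r=0$, the two words can first differ only at the position $i$ of the first $d$. We then
define $f$ in the same way, but replace the factor $[\la_{cd}]$ by $[\la_c-y_i]$, which
vanishes on the other word. So the seeds are regular, and $\phi$ is regular by (a).

The concatenation of the layers is regular: multiply their functions $f$, shifting the
contents of layer $k$ by $(k-1)n\eta$. Now apply (a) again.
\end{proof}

\begin{prop}\label{prop:holo}
The function $\Psi_\bw/\Delta$ is entire in $(\la,\bu)$, and jointly holomorphic in $\eta$
wherever $r\eta\notin\Lambda$ for $1\le r\le\ell+1$. In particular every component of
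$\Psi_\bw$ is a theta function of $(\la,\bu)$.
\end{prop}
\begin{proof}
By construction, poles can lie only on the divisors $u_i-u_j+r\eta\in\Lambda$ and
$\la_{cd}+r\eta\in\Lambda$. It suffices to exclude them for generic $\eta$.

In Lemma~\ref{lem:forms}(a) the transport does not depend on $u_1$. The factors of the
denominators $\Phi_1$ of the $\phi^k$ which contain $u_1$ multiply to
$\prod_{j\ge2}\prod_{r=1}^\ell[r\eta-u_1+u_j]$, and are cancelled by $\Phi$. So no pole
involves $u_1$. By \eqref{qkz2}, no pole involves any $u_i$.

There are no poles on the walls by Lemma~\ref{lem:reg}(c), and none on their translates by
Proposition~\ref{prop:deg}.
\end{proof}

\subsection{Wheel condition and completeness}\label{sec:wheel}
Let $\eta$ be generic. Fix $U\in\C$, and fix $\la$ with all $\la_{cd}\notin\Lambda+\eta\Z$. Let
$\cM$ be the space of entire solutions $X$ of \eqref{qkz1} on the hyperplane $\sum u_i=U$
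which are supported on closed paths and have degree \eqref{eq:deg}.

Given $X\in\cM$, adjoin on the right $M=(N-1)m$ strands with parameters $v_1,\dots,v_M$ and
letters $N$. Move each of them across each site by means of $\cL$. Let $G_\bc(v)$ be the
component in which the adjoined strands end with the word $\bc$ and the sites contain only
the colour $N$. The function $G$ is entire, and invariant in $v$. It has order $L$ in each
$v_a$, with a multiplier independent of the other $v$'s. Let $g$ be its block component, and
put $K=L-n$.

\begin{lem}\label{lem:G}
(a) $G/\Phi$ does not depend on $\bu$.

(b) (Wheel condition.) $G$ vanishes if $v_1,\dots,v_{\ell+1}$ form a string.

(c) If $v$ consists of the strings of the sites $1,\dots,K$, then $G_\bc$ is a nonzero
multiple of $X_{\bc N^m}$.

(d) If $g=0$ then $X=0$.
\end{lem}
\begin{proof}
(a) By \eqref{qkz1}, $G/\Phi$ is symmetric in $\bu$, so it is entire by (D). We compute its
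degree for balanced translations of $\bu$. Transport replaces $Y_i$ in \eqref{eq:deg} by its
final value, which is $i\ell^2\eta$ plus a constant. Using $\cL$ in place of the transport
adds $M\sum u_i^2$. So $G$ has degree $\ell L\sum u_i^2+2\ell(\ell+1)\eta\sum iu_i$, which is
also the degree of $\Phi$. The quotient is constant by Liouville's theorem.

(b) By (a) we may choose $u_L$ so that the $k$-th strand of the string, $0\le k\le\ell$, meets
the site $L$ with $\sigma=-k\eta$. Suppose that the site then has $j$ letters $N$. By
\eqref{eq:L}, either the strand keeps its letter $N$, with a factor $[(j-k)\eta]$, or $j$
increases by one. By induction, $j\ge k+1$ after the $k$-th strand in every nonzero term.
This is impossible for $k=\ell$.

(c) First move the adjoined strands across the last $n$ sites. What remains is the transport
which interchanges two identical sequences of sites. It is the identity by
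Lemma~\ref{lem:fus}(b).

(d) Adjoin $\ell L$ strands instead of $M$. The last $m$ of them have the letter $N$ in the
block word, so the new block component is a multiple of $g$. If $g=0$, the new function
vanishes by Lemma~\ref{lem:ind}(a). As in (c), its value on the strings of all $L$ sites is a
nonzero multiple of $X$.
\end{proof}

\begin{prop}\label{prop:uniq}
An element of $\cM$ is determined by its block component.
\end{prop}
\begin{proof}
Let $X\ne0$, so that $g\ne0$. The function $g$ is symmetric in the $m$ variables of each colour
$c<N$. Call a string of its variables \emph{ordered} if the colours weakly increase along it.
Such a string can be brought to its place in the block word without crossing its own strands.
So $g$ vanishes on ordered strings of length $\ell+1$, by Lemma~\ref{lem:G}(b).

We restrict $g$ to one ordered string after another, leaving the positions of the strings
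free and keeping the restriction nonzero. Run through a list of $K$ colours in which each
$c<N$ occurs $n$ times. If no variable of the listed colour $c$ is left, use any colour that
is left instead. Take the longest string of colour $c$ on which the function is nonzero.
Extend it upwards by the colours $c+1,\dots,N-1$ in turn, and then downwards by
$c-1,\dots,1$, each time as far as possible. The string has length at most $\ell$.

By maximality, each remaining variable acquires a zero at the point where the extension by
its colour stopped. A variable of colour $c$ acquires two, one at each end of the initial
string. These are distinct because $r\eta\notin\Lambda$ for $r\le\ell+1$. A variable still
left after $K$ stages would thus have $K+n=L$ zeros. Their sum depends on the positions of the
strings, whereas the multiplier does not, which is a contradiction. So all $K\ell$ variables
are used, and they form $K$ strings of length $\ell$.

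It follows that $G$ is nonzero when $v$ consists of $K$ consecutive strings of length $\ell$.
By Lemma~\ref{lem:G}(a) and (c), some component $X_{\bc N^m}$ is nonzero. For fixed generic
values of the last $n$ parameters, these components form a nonzero element of the space $\cM$
with $N-1$ colours. By induction on $N$, the case $N=1$ being trivial, the block component of
$X$ is nonzero.
\end{proof}

In particular, a linear combination of the $\Psi_\bw$ depends only on the function $\chi$ in
\eqref{eq:block}. By continuity this remains true for non-generic $\eta$. We denote the
combination by $\Psi_\chi$.

\begin{prop}\label{prop:span}
The map $\chi\mapsto\Psi_\chi$ is an isomorphism from $\Theta_\ell$ to $\cM$.
\end{prop}
\begin{proof}
By (D), the block component of $X\in\cM$ is $h\prod_c\Phi(\bu_{I_c})$ with $h$ entire of
degree $\ell\sum x_c^2$. By Liouville's theorem $h$ is a function of $x$ alone. In view of
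Proposition~\ref{prop:uniq}, we need only show that $h$ is symmetric.

Let $N=2$. Restrict $g/\Phi$ to $n-1$ fixed generic strings of length $\ell$. By the wheel
condition, each of the $\ell$ remaining variables has zeros at both ends of each string.
Dividing them out leaves a symmetric function of $\ell$ variables, of order $2$ in each and
with a fixed multiplier. Such functions form a space of dimension $\ell+1$. If this function
is zero, then $h=0$ by Lemma~\ref{lem:G}(c), since the position of the last string is free.
Hence $\dim\cM\le\ell+1=\dim\Theta_\ell$, which proves the proposition for $N=2$.

For general $N$, freeze all blocks except those of the colours $c$ and $c+1$. This gives an
element of the space $\cM$ with two colours, so $h$ is symmetric in $x_c$ and $x_{c+1}$.
\end{proof}

\begin{thm}\label{thm:complete}
The $\Psi_\chi$, $\chi\in\Theta_\ell$, form a space of dimension $\binom{N+\ell-1}{\ell}$ of
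theta function solutions of the qKZB system. If $\eta$ is generic, this space contains every
solution with $\kappa=(-1)^{\ell(L-1)}$ which is entire in $\bu$, meromorphic in $\la$,
invariant under simultaneous translation of the $u_i$ and of the $\la_c$, and of the degree
given in Proposition~\ref{prop:deg}.
\end{thm}
\begin{proof}
Only the second statement remains to be proved. Let $(\chi_j)$ be a basis of $\Theta_\ell$. By
Proposition~\ref{prop:span}, such a solution is $\sum_jg_j(\la)\Psi_{\chi_j}$. The $g_j$ are
meromorphic functions of the $\la_{cd}$, and are periodic under balanced translations.
Equation \eqref{qkz2}, on a block word beginning with $c$, gives
$g_j(\la+\ell\eta e_c)=g_j(\la)$. So along each direction $e_c-e_d$, $g_j$ is an elliptic
function with an additional period of infinite order. It is therefore constant.
\end{proof}

\section{The Combinatorial Line}\label{sec:combi}

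By the combinatorial line we mean
\begin{equation}\label{eq:comb}
\eta=\frac{k\pi}{N+\ell},\qquad \gcd(k,N+\ell)=1,\qquad \tau\text{ arbitrary}.
\end{equation}
The standing assumption on $\eta$ holds there, and $s=k\pi$.

\subsection{The Transfer Matrix}
For the moment let $\eta$ be arbitrary. Given a path function $X$ on $L$ sites, transport the
extra strand of $e_b\ot X$, with parameter $z$, to the right-hand end. Let $(T_bX)_{\bmu}$ be
the component $\bmu b$ of the result, multiplied by
\[
\prod_i\frac{[z-u_i+\ell\eta]}{[\eta-z+u_i]} .
\]
The periodic transfer matrix is $t(z)=\sum_bT_b$. For $N=2$, $\ell=1$ it is that of
\cite{FWZ}. Each $T_b$ preserves \eqref{qkz1}. By Lemma~\ref{lem:fus}(a), its only poles in
the spectral parameters are simple ones at $z\in u_i+\eta+\Lambda$. We also put
\[
(\mathcal D\chi)(\la)=\frac1{\Delta(\la)}\sum_b\Delta(\la+\eta e_b)\,\chi(\la+\eta e_b).
\]

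\begin{lem}\label{lem:Tb}
Let $\Psi=\Psi_\chi$. For an order in which $b$ comes last,
\begin{equation}\label{eq:Tb}
(T_b\Psi)_\prec=\frac{\prod_{i\notin I_b}[z-u_i]\prod_{i\in I_b}[z-u_i+\ell\eta]}
{\prod_i[\eta-z+u_i]}\;
\frac{\Delta(\la+\eta e_b)\chi(x+\eta e_b)}{\Delta(\la)\chi(x)}\;\Psi_\prec .
\end{equation}
For translations of $z$, and for balanced translations of $\la$ and of $\bu$, the degree of
$(T_b\Psi)_{\bmu}$ exceeds that of $\Psi_{\bmu}$ by $2s(\la_b+nz)$.
\end{lem}
\begin{proof}
The letter $b$ must travel with the extra strand until it reaches the last block, so there
is only one term. Its height-dependent factor is
$\prod_{d\ne b}[\la_{db}+m\eta]/[\la_{db}]$. Together with \eqref{eq:block} this gives
\eqref{eq:Tb}. The degree is read off from \eqref{eq:Tb}, and extends to all $\bmu$ by
homogeneity.
\end{proof}

\begin{lem}\label{lem:sing}
If $u_{i+n}=u_i-\eta$ for $1\le i\le L-n$, then
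\[
t(z)\Psi_\chi=(-1)^L\prod_{i=1}^n\frac{[z-u_i-\eta+s]}{[z-u_i-\eta]}\;
\frac{(\mathcal D\chi)(\la)}{\chi(\la)}\;\Psi_\chi .
\]
\end{lem}
\begin{proof}
Take $\eta,\la,z,u_1,\dots,u_n$ generic. Consider solutions $X$ of \eqref{qkz1} which are
holomorphic near this point and near its permutations. We claim that their values at the
point span a space of dimension at most one. By an invertible transport we may arrange the
sites in $n$ consecutive groups $(u_i,u_i-\eta,\dots,u_i-(N-1)\eta)$.

For neighbouring sites of a group we have $t=\eta$ in \eqref{eq:Rl}. The rightmost factor has
a pole, and the others are invertible by Lemma~\ref{lem:fus}(a). Hence $\cL(\eta)X=0$. By
\eqref{eq:L}, for all weights $\nu$ and $\mu'$ of sizes $\ell+1$ and $\ell-1$,
\[
\sum_{d:\,\nu_d>0}\alpha_d\,X_{\dots,\,\nu-e_d,\,\mu'+e_d,\,\dots}=0,\qquad \alpha_d\ne0 .
\]
Write each site as an increasing word, and let $\bmu$ be the lexicographically first path
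with $X_{\bmu}\ne0$. Suppose that, within a group, the least colour $c$ of $\mu_{j+1}$ is at
most the least colour of $\mu_j$. Take $\nu=\mu_j+e_c$ and $\mu'=\mu_{j+1}-e_c$. All terms with
$d\ne c$ come before $\bmu$, so $X_{\bmu}=0$, a contradiction.

Thus the least colours along each group are $1,\dots,N$. The $m$ letters $1$ must then fill
the first sites of the groups, the letters $2$ the second sites, and so on. There is only one
possible $\bmu$, and the claim follows.

So $T_b\Psi_\chi$ is a multiple of $\Psi_\chi$, and the ratio is given by \eqref{eq:Tb}. At
this point $x-\la$ is a multiple of $(1,\dots,1)$, and the products over $i$ telescope.
Summing over $b$ gives the result.
\end{proof}

\begin{lem}\label{lem:const}
On the combinatorial line, $t(z)\Psi_\chi$ is entire in $\bu$ and independent of $z$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Tb} it is elliptic in $z$. By \eqref{qkz1} it suffices to show that the
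residue at $z=u_L+\eta$ vanishes. We use Lemma~\ref{lem:forms}(c), and then \eqref{eq:L} with
$\sigma=\eta$. Writing $\mu=\mu_L$, we find that the component $\bmu$ of the residue is a
multiple of
\[
\sum_b\Delta(\la+\eta e_b)\prod_d\frac{[\la_{bd}+(\mu_d+1)\eta]}{[\la_{bd}+\eta]}
=\frac{\Delta(\la)}{[\eta]}\sum_b
\frac{\prod_d[\la_{bd}+(\mu_d+1)\eta]}{\prod_{d\ne b}[\la_{bd}]} .
\]
Up to a constant, the last sum is the sum of the residues of
$\prod_d[y-\la_d+(\mu_d+1)\eta]/[y-\la_d]$. This function of $y$ is elliptic, because
$\sum_d(\mu_d+1)\eta=s\in\pi\Z$. So the sum is zero.
\end{proof}

\subsection{Eigenvectors}

\begin{thm}\label{thm:eig}
On the combinatorial line \eqref{eq:comb}, for every $\chi\in\Theta_\ell$,
\[
t(z)\Psi_\chi=(-1)^{L+nk}\,\Psi_{\mathcal D\chi}.
\]
\end{thm}
\begin{proof}
Let $X=t(z)\Psi_\chi$. By Lemmas~\ref{lem:Tb} and \ref{lem:const}, $X$ satisfies the conditions
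defining $\cM$, and it is invariant under simultaneous translation of the $u_i$.

In the proofs of Propositions~\ref{prop:uniq} and \ref{prop:span}, genericity of $\eta$ was
used only through (D). It was applied to block components, and to the functions $G$ of $X$ and
of its restrictions. For generic $\eta$ these divisibilities hold for
$\prod_i[\eta-z+u_i]\,t(z)\Psi_\chi$, which is an entire solution of \eqref{qkz1}. By
Proposition~\ref{prop:holo} they persist on \eqref{eq:comb}. So the same proofs give
\[
X=\sum_jg_j(\la)\Psi_{\chi_j}.
\]
We show that the $g_j$ are constant. They depend only on the $\la_{cd}$, and they are periodic
under balanced translations by Lemma~\ref{lem:Tb}. By Lemma~\ref{lem:nest}, $\phi$ is
invariant under simultaneous permutation of the colours and of the $\la_c$. Hence so is
$\bPsi_\chi$. Since $t(z)$ commutes with these permutations, the $g_j$ are symmetric.

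To locate their poles, let $\eta$ be generic again and work near a wall. The function
$\prod_{d\ne b}[\la_{bd}]\,e_b\ot\bPsi_\chi$ is regular, because the factor
$\prod_{d\ne b}[y_1-\la_d]$ selects the first letter $b$. Let $F$ be its transport. Up to a
factor independent of $\la$,
\[
\prod_{d\ne b}[\la_{bd}]\;(T_b\Psi_\chi)_{\bmu}=\Delta(\la+\eta e_b)\,F_{\bmu b}.
\]
This is holomorphic, and it vanishes on the wall whenever the path visits a critical height.
The vanishing follows from Lemma~\ref{lem:reg}(b) if the path does not end at a critical
height, and from the factor $\Delta$ if it does. The block path visits a critical height for
each of the walls $\la_{cd}+r\eta=0$ with $c<d$ and $0\le r\le m$. So the block component of
$T_b\Psi_\chi$, divided by $\prod_{c<d}\prod_{r=1}^m[\la_{cd}+r\eta]$, is entire in $\la$. By
continuity this holds on \eqref{eq:comb}, and there it says that $\Delta g_j$ is entire.

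Thus $g_j$ has at most simple poles, along the hyperplanes $\la_{cd}\in\Lambda$. Each of these
is fixed by an affine reflection which preserves $g_j$, so there are no poles, and $g_j$ is
constant. Hence $X=\Psi_{\chi'}$ for some $\chi'\in\Theta_\ell$. Lemma~\ref{lem:sing} gives
$\chi'=(-1)^{L+nk}\mathcal D\chi$.
\end{proof}

Let $\nu\in\mathbb R^N$ have sum zero, with all $\nu_c-\nu_{c+1}$ positive integers and
$\nu_1-\nu_N<N+\ell$. With $\mathsf Q=\{\gamma\in\Z^N:\sum\gamma_c=0\}$, put
\[
\chi^\nu(x)=\frac1{\Delta(x)}\sum_{\sigma\in S_N}\operatorname{sgn}\sigma
\sum_{\gamma\in\nu+(N+\ell)\mathsf Q}
e^{i\pi\tau|\gamma|^2/(N+\ell)+2i\langle\sigma\gamma,x\rangle}.
\]
Up to normalisation these are the characters of the integrable level-$\ell$ modules of
$\widehat{\mathfrak{sl}}_N$, and they form a basis of $\Theta_\ell$ \cite[Chapter~13]{Kac}.

\begin{cor}\label{cor:eig}
On the combinatorial line, the $\binom{N+\ell-1}{\ell}$ solutions $\Psi_{\chi^\nu}$ are
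linearly independent eigenvectors of $t(z)$, with eigenvalues
\[
(-1)^{L+nk}\sum_{b=1}^Ne^{2i\eta\nu_b}.
\]
\end{cor}
\begin{proof}
The operator $\mathcal D$ multiplies each term of $\Delta\chi^\nu$ by
$\sum_be^{2i\eta\gamma_b}$. This equals $\sum_be^{2i\eta\nu_b}$, because
$(N+\ell)\eta\in\pi\Z$.
\end{proof}

For $N=2$, $\ell=1$ and $\eta=2\pi/3$ both eigenvalues are $-1$, in agreement with
\cite{FWZ}.

\section{Discussion}\label{sec:disc}
We have extended the theta function solutions of \cite{FWZ}, and their eigenvector property,
from $(N,\ell)=(2,1)$ to all ranks and levels. Their number is the Verlinde number of
$\widehat{\mathfrak{sl}}_N$ at level $\ell$ on the torus. The completeness statement was not
contained in \cite{FWZ} even for $(N,\ell)=(2,1)$. It concerns solutions of the prescribed
degree at generic $\eta$. We make no claim about unfused sites at level $\ell>1$, or about the
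position of our eigenvalues in the spectrum.

Several ingredients have precedents. Building level $\ell$ from $\ell$ copies of level one is
the idea behind the parafermion construction of Ding and Feigin \cite{DF}. Fonseca and
Zinn-Justin \cite{FZ} used that construction for the trigonometric $\mathfrak{sl}_2$ problem,
where a wheel condition of the type studied in \cite{FJMM} also appears. The successive
restriction to strings in Proposition~\ref{prop:uniq} is modelled on the filtration argument
of Feigin and Stoyanovsky \cite{FS}. The regularity of Lemma~\ref{lem:reg} plays the role of
the resonance relations of Felder and Varchenko \cite{FV}, and part (b) of that lemma is an
analogue of their fusion rules.

Finally, it is natural to expect that the $\Psi_\chi$ are related to the traces of
\cite{ESV,Sun}, taken over integrable modules instead of Verma modules. We have neither proved
nor used such a relation.

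\appendix
\section{The case $N=\ell=L=2$}\label{app:ex}
The construction is easily checked by hand in the rational degeneration $[x]=x$, $\eta=1$.
Take the functions $(x_1-x_2)^2$ and $1$ for the two layers, and write $\la=\la_{12}$ and
$u=u_1-u_2$. Definition~\ref{def:Psi} gives
\begin{align*}
\Psi_{11,22}&=\la(\la+1)(\la+2)(\la+u-1)^2,\\
\Psi_{12,12}&=-\tfrac12\la(\la^2-1)\big(\la^2+(u-2)^2-1\big),\\
\Psi_{22,11}&=\la(\la-1)(\la-2)(\la-u+1)^2 .
\end{align*}
All poles have cancelled. Relation \eqref{qkz2}, with $s=4$ and $\kappa=1$, is visible as
$\Psi_{11,22}(\la,u)=\Psi_{22,11}(\la+2,4-u)$ and $\Psi_{12,12}(\la,u)=\Psi_{12,12}(\la,4-u)$.

\end{document}
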